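# Position and order of the quantum phase transition in one-dimensional supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where and how a weakly interacting one-dimensional superfluid turns into a supersolid in the presence of quantum fluctuations. The theory retains the amplitude of the density wave and its coupling to the superfluid phonon. It is controlled by a large parameter $\mathcal N$, proportional to the number of atoms per lattice site. We find that the transition is displaced from the roton instability by an amount of order $\ln\mathcal N/\mathcal N$, and obtain the coefficient in closed form. At the position previously inferred from impurity pinning, the roton is still gapped. The order of the transition depends on the mean-field jump of the compressibility. For a small jump it is a Berezinskii-Kosterlitz-Thouless transition with a universal discontinuity of the superfluid density. For a large jump, fluctuations make it first order however large $\mathcal N$ is. At the mean-field tricritical point the density contrast jumps by an amount of order $\mathcal N^{-1/4}$.

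---

Continuous symmetries in one dimension generally support only quasi long-range order, even at zero temperature [1]. This makes the onset of supersolidity, which has been observed in elongated dipolar gases [2], a strongly fluctuating phenomenon in the thermodynamic limit. Mean-field theory for an infinite tube predicts a continuous transition at the roton instability within a window of densities [3,4], accompanied by a jump of the compressibility [5]. In this letter, we derive the position and the order of this transition beyond mean-field theory.

The closest earlier work is that of Bühler, Ilg and Büchler [6]. They quantized the two Goldstone modes of the supersolid, obtained its algebraic correlations, and placed the transition where a weak impurity begins to pin the lattice. The same two modes have since been studied in detail within hydrodynamics [7]. A transition driven by virtual solitons was recently found for a supersolid pinned by an external lattice [8], and Monte Carlo simulations have addressed soft-core bosons with a few atoms per cluster [9]. The descriptions in Refs. [6–8] start from a lattice that has already formed, and so leave out the zeros and the critical fluctuations of its amplitude.

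Two mechanisms known from other systems then become important. Dislocations melt a periodic structure in two dimensions through a Berezinskii-Kosterlitz-Thouless (BKT) transition [10,11]. In addition, coupling to a phonon can turn a critical point into a first-order transition [12]. The latter has been studied for lattice supersolids in higher dimensions [13], and for Ising chains and $O(N)$ models near $3+1$ dimensions [14]. These studies concern runaway flows from critical points with power-law thermodynamic singularities. The BKT point, in contrast, is stable against a weak phonon coupling, so they do not decide the present problem.

Here we construct the critical theory of the translation-invariant gas and obtain three results. First, the true shift of the transition exceeds that of Ref. [6] by a factor that diverges as $\ln\mathcal N$. Second, the supersolid obeys a universal stability bound, which is saturated at a BKT transition when the compressibility jump is small. Third, the transition is first order when the jump is large, and we calculate the discontinuities. The derivations are controlled expansions and renormalization group arguments, not mathematical proofs. Their only numerical input consists of two published constants of the classical $|\psi|^4$ model [15].

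We begin close to a continuous mean-field transition and write the density as $\rho=(n+\delta n)(1+\psi e^{ikx}+\psi^*e^{-ikx}+\dots)$. Here $k=2\pi/d$ is the roton wave vector, and the phase of $\psi=|\psi|e^{-iu}$ is the lattice displacement. With the superfluid phase $\varphi$, the imaginary-time Lagrangian is (Supplemental Material, Sec. I)

$$
\begin{aligned}
\mathcal L={}&\frac{mn}{k^2}\left(|\partial_\tau\psi|^2+v^2|\partial_x\psi|^2+v^2r|\psi|^2\right)+nb|\psi|^4+h\,\delta n|\psi|^2\\
&+\frac{\kappa_0}{2}\delta n^2+i\hbar\,\delta n\,\partial_\tau\varphi+\frac{\hbar^2n}{2m}(\partial_x\varphi)^2 .
\end{aligned}\tag{1}
$$

For $r>0$, the roton has the gap $\hbar v\sqrt r$, and the sound velocity is $c=\sqrt{\kappa_0n/m}$. For $r<0$, a lattice mode with velocity $v$ appears and carries the normal fraction $\gamma=n_L/n=2|\psi|^2$. In a tube, the gapped transverse modes only change the coefficients, and we use this relation to normalize $\psi$. On the ordered side the amplitude follows the density. The mean-field sound velocity therefore drops from $c$ to $sc$, and the compressibility rises by $1/s^2$, where

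$$
s^2=1-\frac{h^2}{2nb\kappa_0}. \tag{2}
$$

A continuous mean-field transition requires $b>0$ and $s^2>0$. We assume throughout that no other mean-field solution preempts it.

We now introduce the large parameter $\mathcal N=mnv/\hbar k^2$, the field $\Phi=\sqrt{\mathcal N}\psi$, and the coordinates $(v\tau,x)$. Integrating out the phonon gives

$$
\frac S\hbar=\int\! d^2y\left(|\nabla\Phi|^2+r|\Phi|^2\right)+\frac12\int\!\frac{d^2p}{(2\pi)^2}\,g(\theta)\left|(|\Phi|^2)_{\mathbf p}\right|^2 . \tag{3}
$$

The interaction depends on the direction of $\mathbf p=(\omega/v,q)=p(\cos\theta,\sin\theta)$,

$$
g(\theta)=g\,\frac{v^2\cos^2\theta+s^2c^2\sin^2\theta}{v^2\cos^2\theta+c^2\sin^2\theta},\qquad g=\frac{2nb}{\hbar v\mathcal N^2}\sim\frac{k^2}{\mathcal N}. \tag{4}
$$

The component with $\mathbf p=0$ has the coupling $g$ at fixed density and $s^2g$ at fixed chemical potential. Fluctuations instead probe the angular average

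$$
\bar g=\eta g,\qquad \eta=\frac{v+s^2c}{v+c}. \tag{5}
$$

Corrections to Eq. (3) vanish as $\mathcal N\to\infty$ in the critical region. We measure the distance from the mean-field transition at fixed density by $t=-2\pi r/g$. In mean-field theory, $\gamma=t/\pi\mathcal N$.

We first ask which supersolid states can exist. Following Ref. [6], let the one-body density matrix decay as $|x|^{-A/2}$, the density oscillations as $|x|^{-B/2}$, and the smooth density correlations as $-C/2\pi^2x^2$. With mean-field parameters one has $B=1/t$. The pinning criterion $B=4$ of Ref. [6] thus corresponds to $t=1/4$.

However, $u$ can wind by $2\pi$ around a zero of $\Phi$ in space-time. Such a dislocation changes the number of lattice sites by one while conserving particle number and momentum, so it is always allowed. Its scaling dimension is $AC/B$ (Sec. III), and stability requires

$$
\frac{AC}{B}=\frac{d^2}{4\pi\hbar}\,\frac{\alpha+m\,v_+v_-\,n\,n_L/n_s}{v_++v_-}\;\ge\;2 . \tag{6}
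$$

Here $\alpha$ is the elastic modulus of the lattice at fixed density, $v_\pm$ are the two sound velocities, and $n_s=n-n_L$. All are fully renormalized, and Eq. (6) does not rely on weak coupling. For $\gamma\ll1$ it becomes

$$
B\le\frac12,\qquad\text{or}\qquad m\,n_L\,v_L\,d^2\ge8\pi\hbar , \tag{7}
$$

with $v_L$ the velocity of the lattice mode. Near its onset, the supersolid therefore never has $1/2<B<4$, and an impurity pins it as soon as it exists.

The position of the transition is not simply $t=2$, because fluctuations also renormalize $r$. The only ultraviolet divergent corrections in Eq. (3) are the Hartree and Fock self-energies (Sec. II). They give a roton gap $\hbar vM$ with

$$
M^2=r+\frac{(1+\eta)g}{4\pi}\ln\frac{\Lambda^2}{M^2}, \tag{8}
$$

valid for $M^2\gg g$. The scale $\Lambda\sim k$ is given by an explicit integral for bosons with a pair potential (Sec. II). At $t=1/4$, Eq. (8) yields $M^2\simeq(1+\eta)g\ln\mathcal N/4\pi\gg g$. The system at this point is a superfluid with a gapped roton, and the equation that shows this is under control.

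Once the logarithm is absorbed into $r$, the only remaining scale is $g$. Every phase boundary must then lie at

$$
t_c=\frac{1+\eta}{2}\ln\frac{2\Lambda^2}{\bar g}+f\!\left(s,\frac cv\right)=\frac{2v+(1+s^2)c}{2(v+c)}\,\ln\mathcal N+O(1), \tag{9}
$$

with a universal function $f$. Asymptotically, the shift is $2(1+\eta)\ln\mathcal N$ times that of Ref. [6]. The coefficient involves only the three mean-field velocities $c$, $sc$ and $v$.

In the following, we determine the order of the transition. For $s=1$ the phonon decouples, and Eq. (3) is the classical two-dimensional $|\psi|^4$ model, which has a BKT transition [15]. At this transition $|\Phi|^2$ has scaling dimension 2, so the coupling $\delta n|\Phi|^2$ has dimension 3 and is irrelevant. The susceptibility of $|\Phi|^2$ is bounded, so a weak coupling cannot make the compressibility diverge either. The transition thus remains of BKT type in a finite range of $s$ below one.

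At the BKT point, Eqs. (6) and (7) hold with equality. Galilean invariance requires $n_L=0$ in the superfluid. Consequently, the superfluid density drops discontinuously by $8\pi\hbar/mv_Ld^2$, in analogy to the Nelson-Kosterlitz jump [10]. The constant in Eq. (9) is (Sec. IV)

$$
f=\eta\ln\xi_\mu+\frac{1-\eta}{2}\ln\xi_n+O\!\left[(1-s^2)^2\right], \tag{10}
$$

where $\xi_\mu=13.2\pm0.4$ and $\xi_n=380\pm3$ are the constants of Ref. [15].

The behavior for $s\ll1$ is qualitatively different. A static change of the amplitude now costs little energy, while its quantum fluctuations remain stiff. The ratio of the two couplings,

$$
R=\frac{\bar g}{s^2g}=\frac{v+s^2c}{s^2(v+c)}, \tag{11}
$$

becomes a large parameter. Let $\sigma$ be the mean value of $|\Phi|^2$ with its logarithmic divergence subtracted. For $\sigma\gg1$, the grand potential per space-time area, in units of $\hbar$, is (Sec. V)

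$$
W(\sigma)=\tilde r\sigma+\frac{s^2g}{2}\sigma^2-\frac{\bar g\sigma}{4\pi}\left(\ln\frac{\sigma}{\sigma_0}-1\right)+O(\bar g\ln^2\sigma). \tag{12}
$$

Here $\tilde r$ is tuned by the chemical potential and $\sigma_0$ is of order one. The third term is the zero-point energy of the modes, of Coleman-Weinberg type [16]. It makes $W$ concave for $1\ll\sigma<R/4\pi$, a range in which the loop expansion is reliable. No homogeneous equilibrium state exists there, and the transition must be first order.

Equating the grand potentials of the two phases gives $\sigma_*=R/2\pi$. The supersolid therefore appears with

$$
B_*=\frac1R,\qquad \gamma_*=\frac{R}{\pi\mathcal N},\qquad c_*=\frac{sc}{\sqrt2}, \tag{13}
$$

up to relative corrections of order $\ln^2R/R$. Here $c_*$ is the velocity of the soft sound mode. The exponent $B_*$ is independent of $\mathcal N$ and lies far inside the bound (7), so the BKT transition is preempted. The compressibility at coexistence is twice its mean-field value. At fixed total particle number, the two phases coexist in an interval of width $R$ in $t$.

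As $s\to0$, the discontinuity grows until the next term $nb_6|\psi|^6$ of the mean-field grand potential becomes important. For $b_6>0$, the coexistence condition reads

$$
s^2\gamma_*+\frac{b_6}{b}\gamma_*^2=\frac{\eta}{\pi\mathcal N}. \tag{14}
$$

At the mean-field tricritical point $s=0$, the density contrast $2|\psi|$ consequently jumps by

$$
2|\psi_*|=\left(\frac{4\eta b}{\pi b_6\,\mathcal N}\right)^{1/4}. \tag{15}
$$

The tricritical point is removed, and the effect decays only with the fourth root of the atom number.

Finally, we relate these results to dipolar gases. The coupling $h$ is proportional to the slope of the mean-field critical line as a function of density. Hence $s=1$ where the critical scattering length is maximal, which is where Ref. [5] finds that the compressibility jump vanishes. Our analysis predicts a BKT transition around this density. At the ends of the continuous window of Ref. [3], $b$ goes to zero. If the critical line has a nonzero slope there, Eq. (2) forces $s^2$ through zero before the end is reached. The transition is then first order in part of that window. Equation (14) describes it unless it is already preempted at the mean-field level.

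The dysprosium parameters of Ref. [6] correspond to $\mathcal N\approx2.3\times10^3\,v/c$ (Sec. III). For $v\sim c$, the logarithm in Eq. (9) enlarges their shift of $5\times10^{-7}$ in the relative dipolar strength by a factor of 15 to 30. This estimate omits the regular part of the shift, which is contained in $\Lambda$ and $f$. The singular shift thus remains very small, as they concluded. In contrast, at a tricritical point with the same $\mathcal N$, Eq. (15) gives a contrast jump of about $0.15\,(\eta b/b_6)^{1/4}$. All these results refer to systems long compared to $g^{-1/2}\sim\sqrt{\mathcal N}/k$ and to temperatures below $\hbar v\sqrt g/k_B$.

In conclusion, the onset of supersolidity in one dimension is a bulk transition governed by amplitude fluctuations and dislocations. We have obtained its position to logarithmic accuracy for all $0<s\le1$, and including the constant for $s$ near one. It is of BKT type for a small compressibility jump and first order for a large one. We have not located the boundary between these regimes for general $c/v$. That requires a nonperturbative solution of Eq. (3), although Sec. IV reduces it to the isotropic model for very slow and very fast phonons.

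---

# Supplemental Material

## I. DERIVATION OF THE CRITICAL ACTION

The form of Eq. (1) follows from symmetry. Translations rotate the phase of $\psi$. Reflection maps $\psi\to\psi^*$ and forbids the term $\psi^*\partial_\tau\psi$. The term $i\psi^*\partial_x\psi$ is removed by the choice of $k$.

To obtain the coefficients explicitly, consider bosons with a pair potential whose Fourier transform $V_q$ is smooth and decays rapidly. With $\hbar=m=1$, the action is

$$
S=\int\! d\tau\,dx\left[i\rho\,\partial_\tau\varphi+\frac\rho2(\partial_x\varphi)^2+\frac{(\partial_x\rho)^2}{8\rho}+\frac12\rho\,(V*\rho)\right]. \tag{S1}
$$

We take $n\to\infty$ at fixed $nV_q$, so that $1/\mathcal N$ counts loops. The Bogoliubov spectrum is $\epsilon_q^2=q^2(q^2/4+nV_q)$. It gives $c^2=nV_0$ and $\epsilon_q^2\simeq v^2[(q-k)^2+r]$ near the roton. Integrating out the components of $\varphi$ near $\pm k$ produces the term $(n/k^2)|\partial_\tau\psi|^2$.

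The static terms follow from a Landau expansion, as in mean-field studies of soft-core bosons [17]. Set $\rho=n(1+\phi)$ with $\phi=2\psi\cos kx+2\psi_2\cos2kx$ and $\psi_2=O(\psi^2)$. The quantum pressure per particle is $\langle\phi'^2(1-\phi+\phi^2)\rangle/8$. To fourth order in $\psi$, the spatial averages are

$$
\langle\phi'^2\rangle=2k^2\psi^2+8k^2\psi_2^2,\qquad\langle\phi\phi'^2\rangle=6k^2\psi^2\psi_2,\qquad\langle\phi^2\phi'^2\rangle=2k^2\psi^4 .
$$

The energy per particle becomes

$$
\frac{nV_0}{2}+\left(\frac{k^2}{4}+nV_k\right)\psi^2+(k^2+nV_{2k})\psi_2^2-\frac34k^2\psi^2\psi_2+\frac{k^2}{4}\psi^4 . \tag{S2}
$$

Minimizing over $\psi_2$ gives $b$. Differentiating the $\psi^2$ term of the energy density with respect to $n$ gives $h$. At the instability $nV_k=-k^2/4$, and

$$
b=\frac{k^2}{4}-\frac{9k^4}{64(k^2+nV_{2k})},\qquad h=-\frac{k^2}{4},\qquad s^2=1-\frac{k^4}{32\,b\,c^2}. \tag{S3}
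$$

For example, $V_{2k}=0$ gives $s^2=1-8|V_k|/7V_0$, which covers the whole range $0\le s<1$. The condition $b_6>0$ can be arranged by adding a local repulsion proportional to $(\rho-n)^6$, which leaves Eq. (S3) unchanged.

In the critical region, derivatives are of order $k\mathcal N^{-1/2}$, and $|\psi|^2\sim\delta n/n\sim\partial_x\varphi/k\sim1/\mathcal N$. All terms of Eq. (1) are then of equal order. The leading omitted terms, such as $i\,\delta n\,\psi^*\partial_x\psi$ and $\partial_x\varphi\,\psi^*\partial_\tau\psi$, are smaller by $\mathcal N^{-1/2}$. In loops, the omitted terms shift $r$ by $O(g)$, which is included in $\Lambda$ below.

Restoring units, the phonon propagator is $\langle\delta n\,\delta n\rangle=(\hbar/\kappa_0)\,c^2q^2/(\omega^2+c^2q^2)$. Phonon exchange therefore multiplies $b$ by $1-(1-s^2)c^2q^2/(\omega^2+c^2q^2)$, which is Eq. (4). Equation (5) follows from the angular average

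$$
\left\langle\frac{c^2\sin^2\theta}{v^2\cos^2\theta+c^2\sin^2\theta}\right\rangle_\theta=\frac{c}{c+v}. \tag{S4}
$$

## II. RENORMALIZATION AND MICROSCOPIC CUTOFF

Since $g(\theta)$ is bounded, a diagram with $j$ vertices has superficial degree of divergence $2-2j$. Only diagrams with one vertex diverge. Define $I(M^2)=\int d^2p\,(2\pi)^{-2}(p^2+M^2)^{-1}=\ln(\Lambda^2/M^2)/4\pi$. At fixed density, the Hartree diagram is $gI$. The Fock diagram is $\bar gI$ at zero external momentum, and its momentum-dependent part converges. This gives Eq. (8).

All divergences are removed by normal ordering with $I_0=I(\bar g/2)$. We define

$$
r_R=r+(g+\bar g)I_0,\qquad \sigma=\langle|\Phi|^2\rangle-I_0 . \tag{S5}
$$

The renormalized theory depends only on $r_R/g$, $s$ and $c/v$. A phase boundary therefore has the form $-2\pi r_R/g=f(s,c/v)$, which is Eq. (9). This scaling argument is the one used for the thermal transition in Ref. [15].

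It is useful to separate the $\mathbf p=0$ component of $|\Phi|^2$. Let $F(\sigma)$ be the remaining free energy of a homogeneous state at fixed $\sigma$, including the Fock counterterm $-\bar gI_0\sigma$. It depends neither on $r$ nor on the ensemble. At fixed density one minimizes $r_R\sigma+g\sigma^2/2+F$. At fixed chemical potential the mean density adjusts to $\sigma$, and one minimizes

$$
W=\tilde r\sigma+\frac{s^2g}{2}\sigma^2+F(\sigma). \tag{S6}
$$

Comparing the two stationarity conditions, and eliminating $\sigma$ from the density response, gives

$$
\tilde r=r_R+(1-s^2)g\sigma,\qquad \frac{\partial\mu}{\partial n}=\kappa_0\,\frac{s^2g+F''}{g+F''}. \tag{S7}
$$

We now determine $\Lambda$ for the model (S1), again with $\hbar=m=1$. This also checks the logarithm without using Eq. (3). Expand around a prescribed profile $\rho=n(1+2\psi\cos kx)$ and integrate out the phase. The Gaussian kernel for density fluctuations is

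$$
\Gamma=\omega^2\left(-\partial_x\rho\,\partial_x\right)^{-1}+\frac14\left(-\partial_x\frac1\rho\partial_x+\frac{\rho''}{\rho^2}-\frac{\rho'^2}{\rho^3}\right)+V . \tag{S8}
$$

Up to a constant independent of $\psi$, the one-loop energy is $\frac12\int\frac{d\omega}{2\pi}\mathrm{Tr}\,[\ln\Gamma-\ln\Gamma|_{V=0}]$. The matrix elements needed at order $\psi^2$ are

$$
n\Gamma_{qq}=D_q^{-1}+\psi^2a_q,\qquad n\Gamma_{q+k,q}=-\psi\,\beta_q,
$$

$$
D_q=\frac{q^2}{\omega^2+\epsilon_q^2},\qquad a_q=\frac{2\omega^2}{q^2}+\frac{q^2+k^2}{2},\qquad \beta_q=\frac{\omega^2}{q(q+k)}+\frac{q^2+qk+k^2}{4}.
$$

The one-loop energy density thus contains the term $\mathcal E\psi^2$, with

$$
\mathcal E=\frac12\int\frac{d\omega\,dq}{(2\pi)^2}\Big[a_qD_q-\beta_q^2D_qD_{q+k}-(\text{same at }V=0)\Big]. \tag{S9}
$$

This integral converges for $r>0$. As $r\to0$, each roton propagator contributes $(k^2/v)\ln(1/r)/4\pi$ times a weight. There are three kinds of contribution:

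- The first term, at $q\approx\pm k$, has weight $k^2$.
- The second term, at $q\approx k$ and $q\approx-2k$, has $\beta_q=3k^2/4$ and weight $-9k^4/[16(k^2+nV_{2k})]$.
- The second term, at $q\approx0$ and $q\approx-k$, has $\beta_q=k^2/4$ and, by Eq. (S4), weight $-k^4/[16c(c+v)]$.

By Eq. (S3), the weights add up to $4b-k^4/[16c(c+v)]=2b(1+\eta)$. Hence

$$
\mathcal E=\frac{2bk^2(1+\eta)}{v}\,\frac{1}{4\pi}\ln\frac{\Lambda^2}{r}+o(1),\qquad r\to0 . \tag{S10}
$$

Dividing by $nv^2/k^2$ and using $g=2bk^4/nv^3$ reproduces the self-energy in Eq. (8). Equations (S9) and (S10) fix $\Lambda$ without adjustable parameters. For a dipolar tube the logarithm is the same, but $\Lambda$ depends on the transverse modes, and we have not evaluated it.

## III. SCALING DIMENSION OF A DISLOCATION

We use the two-mode Hamiltonian of Ref. [6],

$$
H=\frac{\hbar}{2\pi}\int dx\left[\partial_x\mathbf X^T\mathbf J\,\partial_x\mathbf X+\partial_x\mathbf Y^T\mathbf N\,\partial_x\mathbf Y\right],
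$$

$$
\mathbf J=v_J\begin{pmatrix}1&-\beta\\-\beta&\beta^2/\gamma\end{pmatrix},\qquad \mathbf N=v_N\begin{pmatrix}1&\xi\\ \xi&\lambda\end{pmatrix}. \tag{S11}
$$

The fields are $\mathbf X=(\varphi,w)$ and $\mathbf Y=(\vartheta,u)$, with $[\partial_xY_i(x),X_j(y)]=i\pi\delta_{ij}\delta(x-y)$. The parameters are $v_J=\pi\hbar n/m$, $\beta=2/nd$ and $v_N\lambda=\alpha d^2/4\pi\hbar$. The velocity $v_N$ measures the inverse compressibility at fixed lattice spacing, and $\xi$ couples density and strain. The eigenvalues of $\mathbf J\mathbf N$ are $v_\pm^2$.

In the ground state, the differences of $\mathbf Y$ over a distance $x$ have covariance $\mathbf G\ln|x|$, and those of $\mathbf X$ have covariance $\mathbf G^{-1}\ln|x|$. Here $\mathbf G$ is the positive solution of $\mathbf G\mathbf N\mathbf G=\mathbf J$. The exponents are $C=G_{11}$, $B=G_{22}$ and $A=(\mathbf G^{-1})_{11}$. The Cayley-Hamilton theorem gives $\sqrt{\mathbf J\mathbf N}=(\mathbf J\mathbf N+v_+v_-)/(v_++v_-)$, and thus

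$$
\mathbf G=\frac{\mathbf J+v_+v_-\mathbf N^{-1}}{v_++v_-},\qquad \mathbf G^{-1}=\frac{\mathbf N+v_+v_-\mathbf J^{-1}}{v_++v_-}. \tag{S12}
$$

The operator $e^{2iw}$ inserts a step of $2\pi$ in $u$. It commutes with the particle number and with the total momentum, which involves only the windings of $\varphi$ and $w$. There is no term linear in $\partial_xu$, because the equilibrium spacing $d$ minimizes the energy. The perturbation $\cos2w$ is therefore present without an oscillating factor. Its dimension is

$$
\Delta=(\mathbf G^{-1})_{22}=\frac{G_{11}}{\det\mathbf G}=\frac{AC}{B}. \tag{S13}
$$

Inserting $(\mathbf J^{-1})_{22}=\gamma/[v_J\beta^2(1-\gamma)]$ and $v_J\beta^2=4\pi\hbar/mnd^2$ into Eq. (S12) gives Eq. (6). The fugacity grows with the eigenvalue $2-\Delta$. At second order it stiffens $w$ and lowers $\Delta$, which is the BKT flow [1,10].

Phase slips of the superfluid, $e^{2i\vartheta+iju}$, have dimension $C+jG_{12}+j^2B/4\ge1/A$. Since $A\ll1$ at weak coupling, they are irrelevant even at commensurate filling.

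For $\gamma\to0$, the quantities $\beta\xi$ and $\beta^2\lambda$ vanish in proportion to $\gamma$. The two velocities then tend to $\sqrt{v_Jv_N}$ and $v_L=\sqrt{\alpha/mn_L}$, and Eq. (S12) reduces to

$$
\Delta=\frac1B=\frac{\gamma v_L}{v_J\beta^2}=\frac{m\,n_Lv_Ld^2}{4\pi\hbar}. \tag{S14}
$$

This gives Eq. (7). With the mean-field value $v_L=v$, it also gives $1/B=\pi\mathcal N\gamma=t$ and $\mathcal N=v/\pi v_J\beta^2$. The value of $\mathcal N$ in the main text follows from $v_J/v_N=10^7$ and $\beta=2.1\times10^{-4}$ [6], with $c\simeq\sqrt{v_Jv_N}$.

## IV. REDUCTION TO THE ISOTROPIC MODEL

Reference [15] locates the BKT transition of a weakly interacting two-dimensional Bose gas, of mass $m_0$ and coupling $U$, at ($\hbar=k_B=1$)

$$
n_c=\frac{m_0T}{2\pi}\ln\frac{\xi_n}{m_0U},\qquad \mu_c=\frac{m_0TU}{\pi}\ln\frac{\xi_\mu}{m_0U}. \tag{S15}
$$

Dividing its classical field by $\sqrt{2m_0T}$ gives Eq. (3) with the constant coupling $\bar g=4m_0^2TU$ and with $r=-2m_0\mu$. The ideal gas density $(m_0T/2\pi)\ln(T/|\mu|)$ identifies $\Lambda^2=2m_0T$. With the subtractions (S5), the critical point of this isotropic model is

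$$
r_{R,c}^{\rm iso}=-\frac{\bar g}{2\pi}\ln\xi_\mu,\qquad \sigma_c=\frac{1}{4\pi}\ln\xi_n . \tag{S16}
$$

Now let $g(\theta)-\bar g=O(1-s^2)g$ be small. The critical values are unchanged by a rotation of the function $g(\theta)$. Their first variation about a constant coupling is therefore proportional to the angular average of the perturbation, which vanishes. Up to second order we may thus replace $g(\theta)$ by $\bar g$ for all $\mathbf p\ne0$.

The $\mathbf p=0$ component retains the coupling $g$. The stationarity condition $r_R+g\sigma+F'=0$ then equals that of the isotropic model with $r_R^{\rm iso}=r_R+(g-\bar g)\sigma$. Inserting Eq. (S16) into $f=-2\pi r_R/g$ gives Eq. (10).

The theory also becomes isotropic at any $s>0$ in two limits.

For $c/v\to\infty$, one has $g(\theta)\to s^2g$ in almost every direction. This equals the $\mathbf p=0$ coupling at fixed chemical potential, so the transition is of BKT type.

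For $c/v\to0$, one has $g(\theta)\to g$ in almost every direction. Then $W''=1/\chi-(1-s^2)g$, where $\chi=-\partial\sigma/\partial r_R$ is the susceptibility of the isotropic model. The density has a discontinuity if and only if $s^2<1-1/\max(g\chi)$. The maximum is the largest slope of the universal equation of state of Ref. [18]. It exceeds one, since Eq. (S17) below gives $g\chi\simeq1+1/4\pi\sigma$ at large $\sigma$.

## V. COEXISTENCE FOR A SOFT PHONON

We take $s\ll1$ at fixed $c/v$. Around a state with $|\Phi|^2=\sigma\gg1$, the phase has the propagator $1/p^2$ and the amplitude has the propagator $1/[p^2+2\sigma g(\theta)]$. At one loop,

$$
F=\frac12\int\frac{d^2p}{(2\pi)^2}\ln\left[1+\frac{2\sigma g(\theta)}{p^2}\right]-\bar gI_0\sigma=-\frac{\bar g\sigma}{4\pi}\left(\ln\frac{\sigma}{\sigma_0}-1\right). \tag{S17}
$$

The constant is $\ln\sigma_0=-\ln4-\langle(g(\theta)/\bar g)\ln(g(\theta)/\bar g)\rangle_\theta$, and it stays finite at $s=0$.

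To estimate higher orders, rescale $\Phi$ by $\sqrt\sigma$ and lengths by $(\bar g\sigma)^{-1/2}$. The action becomes proportional to $\sigma$. The $L$-loop term of $F$ is then $\bar g\sigma^{2-L}$ times powers of $\ln\sigma$, which come from the counterterms. The massless phase causes no infrared divergence in $F$, since it enters only through derivatives [19].

One must also check the directions near the $q$ axis, where $g(\theta)$ is small. Let $\epsilon$ be the angle from this axis. In rescaled units, the amplitude propagator there is of order $1/(p^2+\epsilon^2+s^2)$ and is integrated with the measure $p\,dp\,d\epsilon$. A single propagator is integrable even at $s=0$, and the two-loop term remains $O(\bar g\ln^2\sigma)$. Repeated self-energy insertions replace the static coupling $s^2g$ by $s^2g+F''$, a change of order $\bar g/\sigma$. For $\sigma\sim R$ this is significant only in a wedge of width $\sigma^{-1/2}$. Its contribution to $F$ is of order $\bar g\sigma\cdot\sigma^{-1}\cdot\sigma^{-1/2}$ and is negligible. This establishes Eq. (12).

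On the supersolid branch, the condition $W'=0$ gives

$$
\tilde r=\frac{\bar g}{4\pi}\ln\frac{\sigma}{\sigma_0}-s^2g\sigma,\qquad W_{\rm SS}=\frac{\bar g\sigma}{4\pi}-\frac{s^2g\sigma^2}{2}+O(\bar g\ln^2\sigma). \tag{S18}
$$

For $\sigma\sim R$, one has $\tilde r\simeq(\bar g/4\pi)\ln R\gg\bar g$. At the same chemical potential there is thus a superfluid branch with a large roton gap, for which perturbation theory in $\bar g/\tilde r$ applies. Its grand potential is

$$
W_{\rm SF}\simeq\frac{\tilde r}{4\pi}\left(1-\ln\frac{2\tilde r}{\bar g}\right)=O(\bar g\ln R\,\ln\ln R). \tag{S19}
$$

States in the strongly coupled range $\sigma=O(1)$ have $W=\tilde r\sigma+O(\bar g)$ and lie higher for large $R$. Each of the two leading terms of $W_{\rm SS}$ is of order $\bar gR$. The condition $W_{\rm SS}=W_{\rm SF}$ therefore requires them to cancel,

$$
\sigma_*=\frac{R}{2\pi}\left[1+O\!\left(\frac{\ln^2R}{R}\right)\right]. \tag{S20}
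$$

To this accuracy the phase has the action $\sigma_*(\nabla u)^2$. Hence $B_*=1/2\pi\sigma_*$ and $\gamma_*=2\sigma_*/\mathcal N$. Furthermore, $F''(\sigma_*)=-s^2g/2$, so Eq. (S7) gives $\partial\mu/\partial n=s^2\kappa_0/2$. These are the three relations of Eq. (13). Both phases share the same $\tilde r$, so by Eq. (S7) their values of $t$ differ by $2\pi\sigma_*=R$ to leading order.

For $s^2\lesssim\mathcal N^{-1/2}$, we add to $W$ the mean-field term $g_6\sigma^3/3$, with $g_6=3nb_6/\hbar v\mathcal N^3$. Here $b_6$ is defined at fixed chemical potential, after minimizing over the lattice spacing and the higher harmonics. This term and the other terms omitted from Eq. (1) change the one-loop energy only by a relative amount of order $\gamma\ln\mathcal N$. The terms with one extra derivative are odd under $u\to-u$ and contribute only at second order.

The added term lowers $W_{\rm SS}$ in Eq. (S18) by $2g_6\sigma^3/3$, and coexistence requires

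$$
\frac{s^2g}{2}\sigma_*+\frac{2g_6}{3}\sigma_*^2=\frac{\bar g}{4\pi}. \tag{S21}
$$

Substituting $\sigma_*=\mathcal N\gamma_*/2$ gives Eq. (14), and setting $s=0$ gives Eq. (15). At this point $\sigma_*\sim\mathcal N^{1/2}\gg1$ and $\gamma_*\sim\mathcal N^{-1/2}\ll1$, so both the loop expansion and the Landau expansion remain controlled.
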